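\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand\A{{\mathcal A}}
\newcommand\C{{\mathcal C}}
\newcommand\D{{\mathcal D}}
\newcommand\F{{\mathcal F}}
\newcommand\K{{\mathcal K}}
\newcommand\LL{{\mathcal L}}
\newcommand\PP{{\mathcal P}}
\newcommand\W{{\mathcal W}}
\newcommand\Z{{\mathbf Z}}
\newcommand\hC{h_{\mathcal C}}
\newcommand\hE{h^*_{\mathcal C}}
\newcommand\hSC{h_{\mathcal{SC}}}
\newcommand\hSE{h^*_{\mathcal{SC}}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\new[1]{{\bf #1}}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\newenvironment{demo}
  {\medbreak\noindent{\sc Proof:}}{\hfill$\square$\medbreak}
\newenvironment{demof}[1]
  {\medbreak\noindent{\sc Proof of {#1}:}}{\hfill$\square$\medbreak}
\newenvironment{remk}
  {\medbreak\noindent{\sl Remark.}}{\medbreak}

\title{Subshifts of Quasi-Finite Type: a Short Proof}
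\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Buzzi's theorem that a subshift of quasi-finite
type has finitely many ergodic measures of maximum entropy, all Bernoulli
up to a period, a meromorphic zeta function, and as many periodic points
as its entropy allows. The weak version and the sharpness statements are
included. The estimates reduce to the Borel--Cantelli lemma and one
geometric series. The entropy theory of countable Markov shifts is not
used.
\end{abstract}

\section{Introduction}

William Parry \cite{Parry} proved in 1964 that an irreducible subshift of
finite type has a single measure of maximum entropy. A few years later,
Bowen and Lanford \cite{BL} expressed its zeta function through a
determinant. Both proofs are brief and use little besides finite matrices
and conditional entropy.

Buzzi \cite{QFT} carried much of this picture over to the \new{subshifts
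of quasi-finite type}, which include the codings of piecewise monotonic
maps with positive entropy and of multi-dimensional
$\beta$-transformations. His proof is considerably heavier. It conjugates
a large part of the subshift to a countable Markov shift, bounds the
entropy of the remainder and the entropy at infinity, invokes theorems of
Gurevich \cite{Gur1,Gur2} and Vere-Jones \cite{VJ}, and passes to the
limit in truncated determinants, following Hofbauer and Keller \cite{HK}.

\medbreak

In this paper we show that the arguments for finite type suffice, once
they are combined with one observation: {\sl a typical past has only
finitely many suffixes in any set of words whose generating series
converges beyond the radius given by the entropy.} Applied to three sets
of words, it replaces three separate parts of the original proof:
\begin{itemize}
 \item for the extendable constraints, the entropy bound on the
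 non-Markovian part;
 \item for the concatenations of long constraints, the bound on the
 entropy at infinity;
 \item for the words that can be repeated periodically, Gurevich's
 variational principle and the theory of Vere-Jones.
\end{itemize}
The convergence of the second series also gives the extension of the zeta
function, through an exact count and with no truncation.

\subsection{Definitions}

Throughout, $\A$ is a finite alphabet and $\Sigma\subset\A^\Z$ is a
\new{subshift}: a non-empty closed set with $\sigma\Sigma=\Sigma$, where
$(\sigma x)_j=x_{j+1}$. We write $x_{(i,j]}:=x_{i+1}\dots x_j$ and say
that this word \new{ends at time $j$}. The words occurring in $\Sigma$
form the set $\LL$. For any set of words $\W$, we denote by $\W_n$ its
elements of length $n$, and we put
$$
  \W(z):=\sum_{w\in\W}z^{|w|},\qquad
  h(\W):=\limsup_{n\to\infty}\frac1n\log^+\#\W_n .
$$
The \new{topological entropy} is $h:=h(\LL)$. A \new{maximum measure} is
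an ergodic invariant probability $\mu$ whose entropy $h(\mu)$ equals $h$.

\begin{defi}
A word $w=aw'\in\LL$, with $a\in\A$, is a (left) \new{constraint} if $w'$
is empty, or if some word $t$ satisfies $w't\in\LL$ and $wt\notin\LL$.
It is \new{extendable} if, in some $x\in\Sigma$, it is one of infinitely
many constraints ending at time $0$.

These words form the sets $\C$ and $\C^*\subset\C$. We put $\hC:=h(\C)$
and $\hE:=h(\C^*)$.
\end{defi}

By compactness this agrees with the definition by follower sets in
\cite{QFT}, as soon as $\Sigma$ has more than one point.

\begin{defi}
Let $\bar\Sigma$ be $\Sigma$ read backwards. Set
$\hSC:=\min(\hC(\Sigma),\hC(\bar\Sigma))$ and
$\hSE:=\min(\hE(\Sigma),\hE(\bar\Sigma))$. The subshift is of
\new{quasi-finite type} (Q.F.T.) if $\hSC<h$. It is \new{weak-Q.F.T.} if
$\hSE<h$.
\end{defi}

The \new{zeta function} is\footnote{The 2003 text of \cite{QFT} has a
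minus sign in the exponential, so its $\zeta$ is our $1/\zeta$. The
statements below cover both conventions.}
$$
  \zeta(z):=\exp\sum_{n\geq1}\frac{p_n}{n}z^n,\qquad
  p_n:=\#\{x\in\Sigma:\sigma^nx=x\}.
$$
Finally, $\mu$ is \new{Bernoulli up to a period} if there are $p\geq1$ and
a set $X=\sigma^pX$ such that $X,\sigma X,\dots,\sigma^{p-1}X$ partition
$\Sigma$ modulo $\mu$ and $(\sigma^p,\mu(\,\cdot\mid X))$ is isomorphic to
a Bernoulli shift.

\subsection{Examples and relatives}

Two examples mark the limits of the theorem.

\begin{lem}\label{lem-boundary}
For some Q.F.T., the circle $|z|=e^{-\hSC}$ is a natural boundary for the
meromorphic extension of $\zeta$.
\end{lem}

\begin{lem}\label{lem-weak}
Some weak-Q.F.T. has infinitely many maximum measures and a zeta function
with no meromorphic extension to a neighborhood of $z=e^{-h}$.
\end{lem}

The first is a gap shift built on a classical lacunary series, whereas
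\cite{QFT} refers to results on typical $\beta$-shifts. The second is a
variant of the example in \cite[Lemma 3]{QFT}.

\medbreak

We know of two later treatments of these subshifts.

\new{Puzzles of quasi-finite type} \cite{Puzzles} generalize them. There
the meromorphic extension is deduced from a theorem on semi-local zeta
functions of Markov shifts. The conjugacy, the entropy at infinity and
Gurevich's results are still needed.

\new{Non-uniform specification} is used by Climenhaga \cite{Clim} to get
uniqueness and statistical properties, under additional assumptions such
as transitivity together with few constraints on both sides. That proof
also goes through a countable Markov shift.

\subsection{Basic properties}

For a non-empty word $v\in\LL$, let $s(v)$ be its longest suffix in $\C$.
There is one, since the last letter of $v$ is a constraint.

\begin{lem}\label{lem-suffix}
Let $v\in\LL$ be non-empty and let $t$ be any word.
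\begin{enumerate}
 \item[(a)] $vt\in\LL$ if and only if $s(v)t\in\LL$, and in that case
 $s(vt)=s(s(v)t)$.
 \item[(b)] If $vt$ is a constraint, so is $v$.
\end{enumerate}
\end{lem}

The \new{state} $S_j(x)$ of $x\in\Sigma$ is the longest constraint ending
at time $j$. If infinitely many constraints end there, we set
$S_j(x)=\infty$.

\begin{lem}\label{lem-state}
Let $u\in\C$.
\begin{enumerate}
 \item[(a)] If $S_j(x)=u$, then $S_k(x)=s(u\,x_{(j,k]})$ for all
 $k\geq j$.
 \item[(b)] If $|w|=n\geq1$, $uw\in\LL$ and $s(uw)=u$, then the
 $n$-periodic sequence $x$ with $x_{(0,n]}=w$ lies in $\Sigma$, and
 $S_0(x)=u$.
\end{enumerate}
\end{lem}

The observation announced above reads as follows.

\begin{lem}\label{lem-BC}
Let $\mu$ be a maximum measure, $r>e^{-h}$, and $\W$ a set of words with
$\W(r)<\infty$. For $\mu$-a.e.\ $x$, only finitely many words of $\W$ end
at time $0$.
\end{lem}

\section{Main result}

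The next statement contains all of \cite[Theorem 1]{QFT}.

\begin{theo}[Buzzi]\label{theo-main}
If $\Sigma$ is a weak-Q.F.T., and in particular if it is a Q.F.T., then:
\begin{enumerate}
 \item[1.] it has at most countably many maximum measures, and each is
 Bernoulli up to a period;
 \item[2.] $\limsup_{n\to\infty}\frac1n\log p_n=h$.
\end{enumerate}
If $\Sigma$ is a Q.F.T., then in addition:
\begin{enumerate}
 \item[3.] it has finitely many maximum measures;
 \item[4.] $\zeta$ is holomorphic and non-zero on $|z|<e^{-h}$, and
 $1/\zeta$ extends holomorphically to $|z|<e^{-\hSC}$, so that $\zeta$ is
 meromorphic there;
 \item[5.] $0<\limsup_{n\to\infty}p_ne^{-nh}<\infty$.
\end{enumerate}
The circle $|z|=e^{-\hSC}$ can be a natural boundary (Lemma
\ref{lem-boundary}). Points 3 and 4 can fail for a weak-Q.F.T. (Lemma
\ref{lem-weak}).
\end{theo}

Besides elementary analysis and probability, we rely on the following
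classical facts.

\begin{itemize}
 \item[(F1)] {\sl Entropy} \cite{Walters,Shields}. Every subshift has a
 maximum measure. The entropy of an invariant probability $m$ is affine in
 $m$ and equals $H_m(x_1\mid\PP)$, where $\PP$ is the $\sigma$-algebra
 generated by $(x_j)_{j\leq0}$. For a $\sigma$-algebra
 $\mathcal Q\subset\PP$ we have
 $H_m(x_1\mid\PP)\leq H_m(x_1\mid\mathcal Q)$, with equality only if the
 two conditional laws of $x_1$ agree a.e.

 \item[(F2)] {\sl Shannon--McMillan--Breiman} \cite{Shields}, applied to
 $\sigma^{-1}$. If $\mu$ is ergodic and $\mu[w]$ denotes the measure of
 the cylinder of $w$, then $-\frac1n\log\mu[x_{(-n,0]}]\to h(\mu)$ a.e.

 \item[(F3)] {\sl Markov chains} \cite{Durrett}. A stationary Markov chain
 on countably many states, all of positive probability, is ergodic if and
 only if it is irreducible. In that case let $P$ be its transition matrix
 and $p$ its period. The states split into classes $V_0,\dots,V_{p-1}$
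 visited cyclically, and for $u\in V_0$ the law $P^{np}(u,\cdot)$
 converges in total variation to the stationary law conditioned on $V_0$.

 \item[(F4)] {\sl Friedman--Ornstein} \cite{FO}. An automorphism $(T,\nu)$
 of a Lebesgue probability space with a finite generator $\alpha$ is
 isomorphic to a Bernoulli shift if
 $$
   \lim_{n\to\infty}\;\sup_{k\geq1}\;
   \sum_{E,G}|\nu(E\cap G)-\nu(E)\nu(G)|=0,
 $$
 where $E$ ranges over $\bigvee_{-k\leq i<0}T^{-i}\alpha$ and $G$ over
 $\bigvee_{n\leq i<n+k}T^{-i}\alpha$. This is needed only for the
 Bernoulli property.
\end{itemize}

\begin{remk}
The ingredients have known sources. The states and the rule
$u\mapsto s(ua)$ are the vertices and arrows of Buzzi's version
\cite{SIM,QFT} of Hofbauer's diagram \cite{Hof}, and Lemmas
\ref{lem-suffix} and \ref{lem-state} are its elementary combinatorics (see
also \cite{CP}). Cutting a word backwards into constraints comes from
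\cite{QFT} as well. Lemma \ref{lem-BC} is a standard device of source
coding (see \cite{Shields}). Section \ref{sec-markov} follows Parry
\cite{Parry}, whose method was brought to countable graphs in
\cite{Gur2,Hof}, and the Bernoulli property of countable chains is in
\cite{IMT}. Determinants of first-return matrices occur in \cite{BGMY} for
finite graphs and in \cite{HK,QFT,Puzzles} for infinite ones.

Our contribution is to show that Lemma \ref{lem-BC} and the geometric
series (\ref{eq-K}) supply all the estimates. We neither use nor reprove
the structure theorem \cite[Theorem 2]{QFT}.
\end{remk}

\subsection*{Some questions}

\begin{itemize}
 \item Buzzi asked for a proof without Markov diagrams. Ours dispenses
 with the Markov shift but keeps the rule $u\mapsto s(ua)$. Can this rule
 be avoided too?
 \item Does the argument adapt to the puzzles of \cite{Puzzles}, which
 need not be expansive?
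\end{itemize}

\subsection*{Outline of the paper}

Section \ref{sec-examples} builds the two examples and is independent of
the rest. Section \ref{sec-basic} proves the three basic lemmas. We then
show that distinct maximum measures use disjoint sets of states (section
\ref{sec-markov}) and that few orbits avoid the short states (section
\ref{sec-long}). The theorem follows in section \ref{sec-proof}.

\section{Construction of the examples}\label{sec-examples}

In a word or a sequence, a non-zero symbol has \new{gap} $k$ if the next
non-zero symbol lies $k$ places to its right. If there is no such symbol,
it has no gap. Each example is defined by a rule on gaps. Any violation of
the rule shows up in a finite word, so the rule defines a subshift.
Padding with zeros shows that $\LL$ consists of all the words obeying the
rule.

\begin{demof}{Lemma \ref{lem-boundary}}
Let $\Sigma\subset\{0,1\}^\Z$ be given by the rule: {\sl every gap belongs
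to $\{1,2,4,8,\dots\}$.} Gaps $1$ and $2$ can be combined freely, so
$h>0$. If $w'$ contains a $1$, each gap of $aw't$ lies within $aw'$ or
within $w't$. Hence all constraints have the form $a0^k$, and $\hSC=0$.

Let $f(z):=\sum_{k\geq0}z^{2^k}$. An $n$-periodic point other than
$0^\infty$ is specified by a list of gaps with sum $n$, starting with the
one that covers the origin, and by the position of the origin in that gap.
Therefore
$$
  \sum_{n\geq1}p_nz^n=\frac{z}{1-z}+\frac{zf'(z)}{1-f(z)},
  \qquad\text{that is,}\qquad \frac1{\zeta(z)}=(1-z)(1-f(z)).
$$
If $\omega^{2^k}=1$ for some $k$, then $f(\rho\omega)-f(\rho)$ stays
bounded as $\rho\uparrow1$, while $f(\rho)\to\infty$. These $\omega$ are
dense in the unit circle and poles are isolated. So neither $f$ nor
$\zeta$ extends meromorphically across any arc.
\end{demof}

\begin{demof}{Lemma \ref{lem-weak}}
Let $\Sigma\subset\{0,1,2\}^\Z$ be given by the rule: {\sl to the right of
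a $2$ with gap $k$, a symbol having a gap is a $2$ if and only if that gap
is $k$.}

A word of $\LL_n$ is determined by the positions of its zeros, the
position of its first $2$ (if any) and the value of its last non-zero
symbol. So $\#\LL_n\leq2(n+1)2^n$ and $h\leq\log2$. For $k\geq1$, let
$\phi_k:\{0,1\}^\Z\to\Sigma$ change every $1$ with gap $k$ into a $2$.
This map is continuous, injective and commutes with $\sigma$. The images
of the uniform Bernoulli measure under the $\phi_k$ are distinct, ergodic
and of entropy $\log 2$. Thus $h=\log2$ and there are infinitely many
maximum measures.

We check that $\C^*$ is empty. Given a past $\dots x_{-1}x_0$, choose a
non-empty suffix $v$ containing each of the following, if the past does:
a non-zero symbol; a $2$ together with the next non-zero symbol. Suppose
that a longer suffix $w=aw'$ is a constraint, with $w't\in\LL$ and
$wt\notin\LL$. The rule is then broken in $wt$ by the initial letter
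$a=2$, with some gap $k$, and a later symbol $b$. By the choice of $v$,
the gap of $a$ closes within $w$. Hence $v$ contains a $2$, call it $c$,
whose gap closes within $w$. This gap is $k$, as $w\in\LL$. If $b$ lies to
the right of $c$, the pair $(c,b)$ breaks the rule in $w't$. Otherwise the
pair $(a,b)$ breaks it in $w$. Both are impossible, so $\hE=0<h$.

Finally, the points $\phi_k(y)$, where $y$ is $n$-periodic and has a gap
equal to $k$, are distinct for distinct pairs $(k,y)$. For each fixed $k$
there are $(1-o(1))2^n$ of them. Hence $p_n2^{-n}\to\infty$, and
$$
  (1-2z)\frac{z\zeta'(z)}{\zeta(z)}=(1-2z)\sum_{n\geq1}p_nz^n
  \longrightarrow\infty\qquad\text{as }z\uparrow\tfrac12 .
$$
The logarithmic derivative of a meromorphic function has only simple
poles, so $\zeta$ is not meromorphic at $1/2$.
\end{demof}

\section{Proofs of the basic properties}\label{sec-basic}

\begin{demof}{Lemma \ref{lem-suffix}}
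If $v\in\C$ there is nothing to prove. Otherwise $v=av'$ with $v'$
non-empty, and $vt\in\LL\iff v't\in\LL$ for every word $t$. Applying this
to all words $tt'$ shows that $vt\notin\C$. This proves (b). It also shows
that $s(vt)=s(v't)$ whenever $vt\in\LL$, and in particular $s(v)=s(v')$.
So (a) follows by induction on $|v|$.
\end{demof}

\begin{demof}{Lemma \ref{lem-state}}
The equality $S_j(x)=u$ means that $s(x_{(i,j]})=u$ for all sufficiently
negative $i$. Thus (a) follows from Lemma \ref{lem-suffix}(a).

For (b), the same lemma gives $uw^k\in\LL$ and $s(uw^k)=u$ for all $k$, by
induction. So $x\in\Sigma$. Moreover $s(w^k)=u$ once $k\geq|u|$, whence
$S_0(x)=u$.
\end{demof}

\begin{demof}{Lemma \ref{lem-BC}}
The set
$$
  B_n:=\{x:\;x_{(-n,0]}\in\W\ \text{ and }\ \mu[x_{(-n,0]}]\leq r^n\}
$$
has measure at most $r^n\#\W_n$. By Borel--Cantelli, a.e.\ $x$ lies in
only finitely many $B_n$. By (F2), for a.e.\ $x$ the second condition
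holds for all large $n$. So the first one fails for all large $n$.
\end{demof}

\section{Markov property of the maximum measures}\label{sec-markov}

For an invariant probability $m$, let $V(m):=\{u\in\C:m(S_0=u)>0\}$.

\begin{prop}\label{prop-markov}
Assume $\hE<h$. Under a maximum measure $\mu$, the process
$(S_j)_{j\in\Z}$ is an irreducible Markov chain on $V(\mu)$. For distinct
maximum measures, the sets $V(\mu)$ are disjoint.
\end{prop}

\begin{demo}
If $S_0(x)=\infty$, infinitely many words of $\C^*$ end at time $0$. By
Lemma \ref{lem-BC}, with $\W=\C^*$ and $e^{-h}<r<e^{-\hE}$, this event is
negligible for every maximum measure.

Now let $m$ be any invariant probability, {\sl not necessarily ergodic},
with $h(m)=h$ and $S_0\neq\infty$ a.e. We claim that $(S_j)$ is a Markov
chain under $m$.

Let $(Z_j)_{j\geq0}$ be the stationary Markov chain on $V(m)$ such that
$(Z_0,Z_1)$ has the law of $(S_0,S_1)$. Let $y_j$ be the last letter of
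$Z_j$. By Lemma \ref{lem-state}(a), almost surely $Z_{j-1}y_j\in\LL$ and
$Z_j=s(Z_{j-1}y_j)$. By Lemma \ref{lem-suffix}(a) and induction,
$Z_0y_1\dots y_n\in\LL$ and $s(Z_0y_1\dots y_n)=Z_n$. Given $Z_0$, the
path $Z_1,\dots,Z_n$ is therefore determined by the word
$y_1\dots y_n\in\LL_n$. Hence
$$
  n\,H_m(x_1\mid S_0)=n\,H(Z_1\mid Z_0)
  =H(Z_1,\dots,Z_n\mid Z_0)\leq\log\#\LL_n .
$$
Divide by $n$ and let $n\to\infty$. Since $S_0$ is $\PP$-measurable, we
get
$$
  h=H_m(x_1\mid\PP)\leq H_m(x_1\mid S_0)\leq h .
$$
By (F1), the law of $x_1$ given $\PP$ depends only on $S_0$. The same then
holds for $S_1=s(S_0x_1)$. All the $S_j$ with $j\leq0$ are
$\PP$-measurable, so the claim follows by stationarity.

The states determine $x$, because $x_j$ is the last letter of $S_j$. By
(F3), $m$ is thus ergodic if and only if this chain is irreducible. This
proves the first assertion.

Let $\mu,\mu'$ be maximum measures with a common state, and apply the
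claim to $m=(\mu+\mu')/2$. The transition graph of $m$ is the union of
those of $\mu$ and $\mu'$. These are strongly connected and share a
vertex, so their union is strongly connected. Hence $m$ is ergodic, which
forces $\mu=\mu'$.
\end{demo}

\section{Control of the long constraints}\label{sec-long}

In this section we assume $\hC<h$ and fix $r$ with
$e^{-h}<r<e^{-\hC}\leq1$. Since $\C(r)<\infty$, we can choose $N\geq1$ so
that the set $\D$ of constraints longer than $N$ satisfies $\D(r)<1$. Let
$\K$ be the set of concatenations of words of $\D$, the empty word
included. Then
\begin{equation}\label{eq-K}
  \K(r)\leq\sum_{k\geq0}\D(r)^k<\infty .
\end{equation}

The set $\F:=\C\setminus\D$ is finite. A time $j$ is \new{short} for $x$
if $S_j(x)\in\F$. Let $q_n$ be the number of points $x=\sigma^nx$ of
$\Sigma$ with no short time.

For $u,v\in\F$, an \new{excursion} from $u$ to $v$ is a non-empty word $t$
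such that $ut\in\LL$, $s(ut)=v$, and $s(ut')\in\D$ for every non-empty
proper prefix $t'$ of $t$. Let $R_{uv}(z):=\sum_tz^{|t|}$, summed over
these excursions.

\begin{prop}\label{prop-long}
With this notation:
\begin{enumerate}
 \item[(a)] $V(\mu)$ meets $\F$ for every maximum measure $\mu$;
 \item[(b)] $\sum_{n\geq1}q_nr^n/n<\infty$;
 \item[(c)] $R_{uv}(r)<\infty$ for all $u,v\in\F$.
\end{enumerate}
\end{prop}

\begin{demo}
If $x$ has no short time, a word of $\D$ ends at every time. Starting at
time $0$ and reading such words backwards, one after the other, we find:
\begin{equation}\label{eq-parse}
  x_{(-\ell,0]}\in\K\quad\text{for infinitely many }\ell .
\end{equation}

(a) If $V(\mu)$ missed $\F$, then (\ref{eq-parse}) would hold $\mu$-a.e.
In view of (\ref{eq-K}), this contradicts Lemma \ref{lem-BC}.

(b) Let $x$ be counted by $q_n$ and take $\ell\geq n$ in (\ref{eq-parse}).
By Lemma \ref{lem-suffix}(b), the first $n$ letters of $x_{(-\ell,0]}$
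form a word of $\K$ followed by a constraint. A word of length $n$ occurs
in at most $n$ sequences of period $n$. Hence
$\sum_nq_nr^n/n\leq\K(r)\,\C(r)$.

(c) Let $t$ be an excursion from $u$. Erase the last letter $a$ of $ut$.
Then, as long as the remaining word $w$ is longer than $u$, erase its
suffix $s(w)$, which lies in $\D$. This writes $ut=u'\kappa a$, where $u'$
is a possibly empty prefix of $u$ and $\kappa\in\K$. Hence
$r^{|u|}R_{uv}(r)\leq(N+1)\,\K(r)\,\#\A$.
\end{demo}

\section{Proof of the Theorem}\label{sec-proof}

Reading sequences backwards conjugates $(\bar\Sigma,\sigma)$ with
$(\Sigma,\sigma^{-1})$ and affects none of the conclusions. So we may
assume $\hE<h$ in the weak case and $\hC=\hSC<h$ in the Q.F.T. case.
Proposition \ref{prop-markov} applies in both, as $\hE\leq\hC$.

\subsection{Maximum measures}

The sets $V(\mu)$ are disjoint non-empty subsets of the countable set
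$\C$. Hence there are at most countably many maximum measures. For a
Q.F.T. each $V(\mu)$ meets $\F$, so there are at most $\#\F$ of them. This
is point 3.

To complete point 1, fix a maximum measure $\mu$, and let $P$, $p$, $V_0$
be as in (F3) for its chain of states. The set
$X:=\{x:S_{kp}(x)\in V_0\text{ for all }k\in\Z\}$ is $\sigma^p$-invariant,
and $X,\dots,\sigma^{p-1}X$ partition $\Sigma$ modulo $\mu$. Let
$\nu:=\mu(\,\cdot\mid X)$ and $\pi(u):=\nu(S_0=u)$. The partition
according to $x_{(0,p]}$ is a finite generator for $\sigma^p$. If $E$
specifies $x_{(-kp,0]}$ and $G$ specifies $x_{(np,(n+k)p]}$, the Markov
property gives
\begin{multline*}
  \nu(E\cap G)-\nu(E)\nu(G)\\
  =\sum_{u,v\in V_0}\nu(E\cap\{S_0=u\})\,
   \bigl(P^{np}(u,v)-\pi(v)\bigr)\,\nu(G\mid S_{np}=v).
\end{multline*}
For every $k$, the sum in (F4) is therefore at most
$\sum_{u}\pi(u)\sum_v|P^{np}(u,v)-\pi(v)|$. This tends to $0$ by (F3) and
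dominated convergence. So $(\sigma^p,\nu)$ is Bernoulli.

\subsection{Growth of the periodic points}

Let $\W$ be the set of non-empty words whose periodic repetition lies in
$\Sigma$, so that $\#\W_n=p_n\leq\#\LL_n$. Take a maximum measure $\mu$
and $u\in V(\mu)$. By Poincar\'e recurrence, a.e.\ $x$ with $S_0(x)=u$
has $S_{-n}(x)=u$ for infinitely many $n\geq1$. For these $n$, Lemma
\ref{lem-state} shows that $x_{(-n,0]}\in\W$. By Lemma \ref{lem-BC},
$\sum_np_nr^n=\infty$ for every $r>e^{-h}$. This proves point 2.

\subsection{The zeta function}

Let $\Sigma$ be a Q.F.T. Since $p_n\leq\#\LL_n$, the function $\zeta$ is
holomorphic and non-zero on $|z|<e^{-h}$. We use the notation of section
\ref{sec-long}, and we write $R(z)$ for the finite matrix
$(R_{uv}(z))_{u,v\in\F}$.

Consider $x=\sigma^nx$ having a short time. Let $j_0$ be its last short
time $\leq0$, and list its short times $j_0<j_1<\dots<j_k=j_0+n$ over one
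period. Put $u_i:=S_{j_i}(x)$ and $t_i:=x_{(j_{i-1},j_i]}$. By Lemma
\ref{lem-state}(a), we obtain:
\begin{itemize}
 \item states $u_0,u_1,\dots,u_k=u_0$ in $\F$, with $k\geq1$;
 \item excursions $t_i$ from $u_{i-1}$ to $u_i$, of total length $n$;
 \item an integer $j_0$ with $-|t_1|<j_0\leq0$.
\end{itemize}
Conversely, take any such data and let $w:=t_1\dots t_k$. Lemma
\ref{lem-suffix}(a) gives $u_0w\in\LL$ and $s(u_0w)=u_0$. By Lemma
\ref{lem-state}(b), the $n$-periodic sequence with $x_{(j_0,j_0+n]}=w$
lies in $\Sigma$ and has $S_{j_0}(x)=u_0$. By Lemma \ref{lem-state}(a),
its short times in $(j_0,j_0+n]$ are exactly the ends of the $t_i$, with
states $u_i$. So the correspondence is a bijection.

The choice of $j_0$ weights the first excursion by its length. Thus, for
$z$ near $0$,
\begin{align*}
  \sum_{n\geq1}(p_n-q_n)z^n
   &=\sum_{k\geq1}\tr\bigl(zR'(z)R(z)^{k-1}\bigr)\\
   &=\tr\bigl(zR'(z)(I-R(z))^{-1}\bigr)
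    =-z\frac{d}{dz}\log\det(I-R(z)).
\end{align*}
As $R(0)=0$, dividing by $z$ and integrating gives
$$
  \frac1{\zeta(z)}=\det(I-R(z))\;
  \exp\Bigl(-\sum_{n\geq1}\frac{q_n}{n}z^n\Bigr).
$$
By Proposition \ref{prop-long}(b) and (c), the right side is holomorphic
on $|z|<r$. Since $r$ can be taken arbitrarily close to $e^{-\hC}$, point
4 follows.

\medbreak

Point 5 is deduced in the usual way. Let $z_1,\dots,z_d$ be the zeros of
$1/\zeta$ on the circle $|z|=e^{-h}$, repeated according to multiplicity.
There are none inside this circle. Hence
$z\zeta'/\zeta-\sum_iz/(z_i-z)$ is holomorphic on a disk of radius larger
than $e^{-h}$. Comparing coefficients, we get, for some $\delta>0$,
$$
  p_ne^{-nh}=\sum_{i=1}^d(z_ie^h)^{-n}+O(e^{-\delta n}).
$$
Point 2 excludes $d=0$. The numbers $z_ie^h$ have modulus one. By
recurrence of rotations of the torus, their $n$th powers tend to $1$
simultaneously along some sequence $n\to\infty$. Therefore
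$\limsup_np_ne^{-nh}=d$, a positive integer. Theorem \ref{theo-main} is
proved. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BGMY} L. Block, J. Guckenheimer, M. Misiurewicz, L.-S. Young,
Periodic points and topological entropy of one-dimensional maps, in {\sl
Global theory of dynamical systems}, Lecture Notes in Math. 819, Springer,
1980, 18--34.

\bibitem{BL} R. Bowen, O. E. Lanford, Zeta functions of restrictions of
the shift transformation, in {\sl Global analysis}, Proc. Sympos. Pure
Math. 14, Amer. Math. Soc., 1970.

\bibitem{SIM} J. Buzzi, Intrinsic ergodicity of smooth interval maps,
{\sl Israel J. Math.} 100 (1997), 125--161.

\bibitem{QFT} J. Buzzi, Subshifts of quasi-finite type, {\sl Invent.
Math.} 159 (2005), 369--406. Numbering refers to the 2003 preprint,
arXiv:math/0305164.

\bibitem{Puzzles} J. Buzzi, Puzzles of quasi-finite type, zeta functions
and symbolic dynamics for multi-dimensional maps, {\sl Ann. Inst. Fourier}
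60 (2010), 801--852.

\bibitem{CP} K. Carroll, K. Petersen, Markov diagrams for some
non-Markovian systems, arXiv:1504.03988.

\bibitem{Clim} V. Climenhaga, Specification and towers in shift spaces,
{\sl Comm. Math. Phys.} 364 (2018), 441--504.

\bibitem{Durrett} R. Durrett, {\sl Probability: theory and examples}, 4th
ed., Cambridge University Press, 2010.

\bibitem{FO} N. A. Friedman, D. S. Ornstein, On isomorphism of weak
Bernoulli transformations, {\sl Advances in Math.} 5 (1970), 365--394.

\bibitem{Gur1} B. M. Gurevich, Topological entropy of a countable Markov
chain, {\sl Dokl. Akad. Nauk SSSR} 187 (1969), 715--718.

\bibitem{Gur2} B. M. Gurevich, Shift entropy and Markov measures in the
space of paths of a countable graph, {\sl Dokl. Akad. Nauk SSSR} 192
(1970), 963--965.

\bibitem{Hof} F. Hofbauer, On intrinsic ergodicity of piecewise monotonic
transformations with positive entropy, {\sl Israel J. Math.} 34 (1979),
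213--237.

\bibitem{HK} F. Hofbauer, G. Keller, Zeta-functions and
transfer-operators for piecewise linear transformations, {\sl J. Reine
Angew. Math.} 352 (1984), 100--113.

\bibitem{IMT} S. Ito, H. Murata, H. Totoki, Remarks on the isomorphism
theorems for weak Bernoulli transformations in the general case, {\sl
Publ. Res. Inst. Math. Sci.} 7 (1971/72), 541--580.

\bibitem{Parry} W. Parry, Intrinsic Markov chains, {\sl Trans. Amer. Math.
Soc.} 112 (1964), 55--66.

\bibitem{Shields} P. C. Shields, {\sl The ergodic theory of discrete
sample paths}, Amer. Math. Soc., 1996.

\bibitem{VJ} D. Vere-Jones, Geometric ergodicity in denumerable Markov
chains, {\sl Quart. J. Math. Oxford} 13 (1962), 7--28.

\bibitem{Walters} P. Walters, {\sl An introduction to ergodic theory},
Springer, 1982.

\end{thebibliography}

\end{document}
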